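# The number of countable models of a simple theory with one type of finite weight

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a countable stable theory has infinitely many countable models as soon as one nonisolated type over a finite set has finite weight, and we prove a version of this for simple theories. This extends theorems of Lachlan and Kim, and gives the stable case of Pillay's conjecture on minimal models. We also show that a simple theory of finite arity has one or infinitely many countable models.

## 1 Introduction

Our starting point is the following result, due to Lachlan [10] for superstable theories and to Kim [7] in general.

**Theorem 1.1** *A countable supersimple theory has either one or infinitely many countable models.*

Lachlan's conjecture asserts the same for all countable stable theories, and the question is also asked for simple theories. We do not settle either question. We show that supersimplicity, a condition on all types, can be replaced by a condition on a single type over an arbitrary finite set.

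**Theorem 1.2** *Let $T$ be a countable simple theory, $A$ a finite set, and $q\in S(A)$ a type of finite weight. Suppose that every consistent formula, with any parameters, which implies $q$ forks over $A$. Then $T$ has infinitely many countable models.*

**Corollary 1.3** *A countable stable theory has infinitely many countable models in each of the following cases.*

*(i) Some nonisolated complete type over a finite set has finite weight.*

*(ii) The theory has a minimal model.*

Thus a stable counterexample to Lachlan's conjecture has no nonisolated type of ordinal $U$-rank over any finite set. Part (ii) is the stable case of a conjecture made by Pillay in 1978 ([13]; Conjecture 2 in [16]).

A theory has *finite arity* if, for some $n$, every formula is equivalent to a Boolean combination of formulas with at most $n$ free variables. The language may be infinite. Problem 6 of [16] asks for a binary theory with three countable models and without the strict order property. By the next result, no such theory is simple.

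**Theorem 1.4** *A countable simple theory of finite arity has either one or infinitely many countable models.*

Let us describe the earlier work, following the survey [16]. Lascar [11] and Pillay [14] gave new proofs of Lachlan's theorem. It was extended to unions of stable theories of finite weight by Tsuboi [19], to finitely based theories by Hrushovski [5], to 1-based stable theories by Pillay [15], and to certain NSOP$_1$ theories by Kim [8]. Each of these results restricts forking throughout the theory. Tanović [18] proved that a theory with finitely many countable models and infinite $dcl(\emptyset)$ has the strict order property. Herwig [3] showed that infinite weight does occur in small stable theories. Sudoplatov [17] has announced stable counterexamples, but [16] lists the conjecture as open, and we make no use of that construction.

By the Open Map Theorem, the second hypothesis of Theorem 1.2 is equivalent to nonisolation when $T$ is stable. In a simple theory it is stronger, as a variant of Example 1 of [7] shows.

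**Example 1** Take two sorts $U,V$ with disjoint unary predicates $U_n\subseteq U$ and $V_n\subseteq V$ for $n<\omega$. Let $R\subseteq U\times V$ be generic subject to the rule that elements of $V_m$ are joined only to elements of $U_0\cup\dots\cup U_m$. The theory is small and of $SU$-rank 1. Let $q(y)$ say that $y\in V$ lies in no $V_m$. If $a\in U$ lies in no $U_n$, then $R(a,y)$ implies the nonisolated type $q$ and does not fork over $\emptyset$.

The main difficulty in Theorem 1.2 is the set $A$. One cannot just name it, because naming finitely many constants can raise the number of countable models from finite to infinite [21]. Recall that a nonisolated type $p\in S(\emptyset)$ is *powerful* if every model realizing $p$ realizes all complete types over $\emptyset$. Our main new step is that, in a simple theory, the existence of a powerful type survives the addition of parameters.

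**Theorem 1.5** *Let $T$ be a small simple theory with a powerful type $p$.*

*(i) For every finite $A$ there is $a\models p$ such that each complete type over $A$ is implied by a consistent formula over $Aa$.*

*(ii) The prime model over a realization of $p$ is universal and not saturated.*

Part (ii) gives a positive answer, for simple theories, to Problem 8 of [16].

We now collect the facts we use. Write $a\to b$ if $tp(b/a)$ is *semi-isolated*, that is, if some formula in it implies $tp(b)$. This relation is transitive. Write $a\downarrow_BC$ for nonforking independence. If $T$ is small and $p$ is powerful, then for every tuple $b$ there is $a\models p$ with $a\to b$, as one sees in the prime model over a realization of $p$.

**Fact 1.6** *([2]; [7, Facts 2.2 and 3.1]) If $T$ has finitely many, but more than one, countable models, then $T$ is small and has a powerful type with realizations $a,b$ such that $a\to b$ and $b\not\to a$.*

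**Fact 1.7** *([7, Proposition 2.3]) Let $T$ be simple and $tp(a)=tp(b)$. If $a\to b$ and $b\not\to a$, then $a\not\downarrow b$.*

The next fact is the Independence Theorem [9], combined with the equality of strong types and Lascar strong types in small simple theories [6].

**Fact 1.8** *Let $T$ be small and simple. Suppose $B_1\downarrow B_2$, $stp(d_1)=stp(d_2)$, and $d_i\downarrow B_i$ for $i=1,2$. Then some $d$ of the same strong type realizes $tp(d_1/B_1)\cup tp(d_2/B_2)$ and satisfies $d\downarrow B_1B_2$.*

**Fact 1.9** *([20]) Let $T$ be simple.*

*(i) Independence of a set of realizations of a fixed complete type is type-definable.*

*(ii) Given a finite tuple, every independent set of size $|T|^+$ has a member independent from that tuple.*

*(iii) The local rank $D(a/B,\varphi,k)$ is finite, and is the minimum of $D(a/B_0,\varphi,k)$ over finite $B_0\subseteq B$. For $B\subseteq C$, we have $a\downarrow_BC$ if and only if $tp(a/B)$ and $tp(a/C)$ have the same local ranks.*

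Throughout, $T$ is complete and countable, has infinite models, and we work in a monster model. It is *small* if it has only countably many complete types over $\emptyset$, and hence over each finite set. Otherwise it has $2^{\aleph_0}$ countable models. Lower case letters denote finite tuples, which may be imaginary except in the proof of Theorem 1.4. Independence is over $\emptyset$ unless a base is indicated.

## 2 Isolation and parameters

In this section $T$ is small and $p$ is a powerful type.

Call a formula $\psi(x,y)$ a *step* if $p(x)\cup\{\psi(x,y)\}\vdash p(y)$. Steps are closed under disjunction and relational composition. List them as $\psi_1,\psi_2,\dots$, and let $\varphi_k$ be the disjunction of $x=y$ and all compositions $\psi_{i_1}\circ\dots\circ\psi_{i_r}$ with $i_1+\dots+i_r\le k$. Write $a\to_kb$ if $a\models p$ and $\varphi_k(a,b)$ holds.

The relation $\to_k$ is type-definable, and $a\to_kb\to_lc$ implies $a\to_{k+l}c$. For realizations of $p$, we have $a\to b$ exactly when $a\to_kb$ for some $k$.

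The *height* of a pair $(b,c)$ of realizations of $p$ is the least $k$ for which some $a$ satisfies both $a\to_kb$ and $a\to_kc$. It is finite because $p$ is powerful, and it depends only on $tp(bc)$. Our aim is a uniform bound on heights. We first deal with strong types.

**Lemma 2.1** *There is $k_0$ such that, for every $b\models p$ and every strong type $\sigma$ extending $p$, some $a\models\sigma$ satisfies $a\to_{k_0}b$.*

*Proof.* Let $\Sigma$ be the compact space of strong types extending $p$. The profinite group $\Gamma$ of elementary permutations of $acl^{eq}(\emptyset)$ acts on it continuously and transitively.

Write $\sigma\le_k\tau$ if $a\to_kb$ for some $a\models\sigma$ and $b\models\tau$. This relation is $\Gamma$-invariant. When it holds, every $b\models\tau$ has such an $a$, so $\sigma\le_k\tau\le_l\rho$ implies $\sigma\le_{k+l}\rho$. Hence the union $\le$ of the $\le_k$ is a preorder. Any two points have a common lower bound, since heights are finite.

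Let $U(\sigma)$ and $L(\sigma)$ be the closures of $\{\tau:\sigma\le\tau\}$ and $\{\tau:\tau\le\sigma\}$. Suppose $\sigma\le\tau$, and write $\tau=g\sigma$ with $g\in\Gamma$. Then
$$gU(\sigma)=U(\tau)\subseteq U(\sigma),\qquad gL(\sigma)=L(\tau)\supseteq L(\sigma).$$
No element of $\Gamma$ maps a closed set properly into itself, because its inverse is a limit of its positive powers. So both inclusions are equalities. Using common lower bounds, we see that $U$ and $L$ are constant on $\Sigma$. As $\sigma\in U(\sigma)\cap L(\sigma)$, both are always equal to $\Sigma$.

Fix $\tau\in\Sigma$. By smallness, the stabilizer of $\tau$ has countably many orbits on $\Sigma$. They are closed, so one of them has nonempty interior $V$. Since $L(\tau)=\Sigma$, some point of $V$ is $\le_l\tau$ for some $l$. By invariance, every point of $V$ is $\le_l\tau$.

Now let $\sigma\in\Sigma$. Since $U(\sigma)=\Sigma$, there are $j$ and $\rho\in V$ with $\sigma\le_j\rho$. For $g$ close to the identity we have $g\sigma\le_jg\rho$ and $g\rho\in V$, and the points $g\sigma$ fill a neighbourhood of $\sigma$. By compactness one $j$ works for all $\sigma$. Thus $\sigma\le_{j+l}\tau$ for all $\sigma$, and by invariance for all $\tau$ as well. □

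The following is the key proposition. Its conclusion is a form of the pairwise intersection property considered by Sudoplatov [17]. The compactness argument in the Claim is in the spirit of Newelski's theorem on diameters [12].

**Proposition 2.2** *If $T$ is simple, then the heights of pairs of realizations of $p$ are bounded.*

*Proof.* Let $\mathcal P$ be a class of pairs of realizations of $p$. Say that $\mathcal P$ *combines* if there is $m$ with the following property. For all $(u_1,u_2),(t_1,t_2)\in\mathcal P$, there are $(h_1,h_2)\in\mathcal P$ and a conjugate $(u_1',u_2')$ of $(u_1,u_2)$ such that
$$h_i\to_mu_i'\quad\text{and}\quad h_i\to_mt_i\qquad(i=1,2).$$

**Claim** If $\mathcal P$ combines, then heights are bounded on $\mathcal P$.

Suppose not. For each $n\ge1$, choose $u^n\in\mathcal P$ of height greater than $n+nm$. Fix $N$. Start with any $t^{N+1}\in\mathcal P$, and for $n=N,\dots,1$ combine $u^n$ with $t^{n+1}$ to obtain $t^n\in\mathcal P$. Then for each $n\le N$ there is a conjugate $v^n$ of $u^n$ with $t^1_i\to_{nm}v^n_i$ for $i=1,2$.

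By compactness, there is a single pair $(h_1,h_2)$ of realizations of $p$ such that, for every $n$, some conjugate $v^n$ of $u^n$ satisfies $h_i\to_{nm}v_i^n$ for $i=1,2$. This pair has height at most $n$ for some $n\ge1$. Then $u^n$ has height at most $n+nm$, a contradiction. The Claim is proved.

Fix a strong type $\sigma$ extending $p$. Let $\mathcal P_1$ be the class of independent pairs of realizations of $\sigma$, and $\mathcal P_2$ the class of all pairs of realizations of $\sigma$.

We show that $\mathcal P_1$ combines. Fix $(u,t)\in\mathcal P_1$, of height $m_0$ say, and put $m=m_0+k_0$. Let $(u_1,u_2),(t_1,t_2)\in\mathcal P_1$. For $i=1,2$, choose $e_i$ with $stp(e_it_i)=stp(ut)$. Then $e_i\models\sigma$ and $e_i\downarrow t_i$. Extend $e_i$ to a pair $d_i$ which has $e_i$ as its $i$-th coordinate, has the strong type of $(u_1,u_2)$, and satisfies $d_i\downarrow_{e_i}t_i$. Thus $d_i\downarrow t_i$.

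Since $t_1\downarrow t_2$, Fact 1.8 gives a pair $(u_1',u_2')$ of that same strong type, independent from $t_1t_2$, with $tp(u_i't_i)=tp(ut)$ for both $i$. The set $\{u_1',u_2',t_1,t_2\}$ is independent, so $u_1't_1\downarrow u_2't_2$. By Lemma 2.1, there are $h_i\models\sigma$ with $h_i\to_mu_i'$ and $h_i\to_mt_i$. Moving $h_1$ over $acl^{eq}(u_1't_1)$, and then $h_2$ over $acl^{eq}(u_2't_2)$, we may arrange that $h_1\downarrow h_2$. So $\mathcal P_1$ combines, and by the Claim its heights are bounded by some $m_1$.

Next we show that $\mathcal P_2$ combines. Given two pairs in $\mathcal P_2$, take $(u_1',u_2')$ of the strong type of $(u_1,u_2)$ and independent from $t_1t_2$. Each pair $(u_i',t_i)$ lies in $\mathcal P_1$, so Lemma 2.1 provides the required $h_i\models\sigma$ with $m=m_1+k_0$. By the Claim, heights on $\mathcal P_2$ are bounded by some $m_2$.

A last application of Lemma 2.1 bounds all heights by $m_2+k_0$. □

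**Corollary 2.3** *Let $T$ be simple, and let $b_1,b_2,\dots$ be any sequence of tuples. Then there is $a\models p$ with $a\to b_n$ for every $n$.*

*Proof.* Since $p$ is powerful, we may assume that each $b_n$ realizes $p$. Let $k$ bound all heights, and fix $N$. Put $a_{N+1}=b_N$, and for $n=N,\dots,1$ choose $a_n$ with $a_n\to_kb_n$ and $a_n\to_ka_{n+1}$. Then $a_1\to_{nk}b_n$ for all $n\le N$. Now apply compactness. □

*Proof of Theorem 1.5.* (i) View $A$ as a tuple. There are countably many complete types over $A$; let $c_1,c_2,\dots$ realize them all. By Corollary 2.3 there is $a\models p$ with $a\to c_nA$ for every $n$. If $\theta_n(a,y,z)$ witnesses this, then $\theta_n(a,y,A)$ is consistent and implies $tp(c_n/A)$.

(ii) Let $M$ be prime over a realization of $p$. Call a finite $B\subseteq M$ *good* if $M$ realizes every complete type over $B$. The empty set is good. Let $B$ be good and let $c$ be any tuple. Choose $a$ for the set $Bc$ as in (i), and realize $tp(ca/B)$ in $M$ by $c'a'$. Every complete type over $Bc'$ is implied by a consistent formula over $Bc'a'\subseteq M$, so $Bc'$ is good.

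We can therefore embed any countable model into $M$ one element at a time, keeping the image good. Finally, $T$ remains non $\aleph_0$-categorical when a realization of $p$ is named. So $M$ omits a type over that realization and is not saturated. □

We also record that powerful types satisfy the second hypothesis of Theorem 1.2.

**Lemma 2.4** *Let $T$ be simple, and let $p$ be as in Fact 1.6. If $c\models p$ and $b\to c$, then $b\not\downarrow c$.*

*Proof.* Suppose $b\downarrow c$. Choose $a,a'\models p$ with $a'\to a\to b$ and $a\not\to a'$. By extension we may assume $a'a\downarrow_bc$, so that $a'\downarrow c$. We have $a'\to c$. Also $c\not\to a'$, since $a\to c$ and $a\not\to a'$. This contradicts Fact 1.7. □

**Remark 2.5** Types in a supersimple theory have finite weight [20]. So Theorem 1.1 follows from Theorem 1.2, applied to the powerful type.

## 3 Proof of Theorem 1.2

In this section $T$ is simple. Recall that $q\in S(A)$ has *weight at most $n$* if the following holds.

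> (W) If $c\models q$, $c\downarrow_AB$, and the sets $D_0,\dots,D_n$ are independent over $AB$, then $c\downarrow_{AB}D_i$ for some $i$.

We will use (W) only when $B$ and the $D_i$ consist of realizations of $q$. If it holds for such sets, we say that $q$ has *self-weight at most $n$*. We prove Theorem 1.2 under the weaker assumption that $q$ has finite self-weight.

In the next two results $A=\emptyset$, and $q$ has self-weight at most $n$. The first is the usual exchange argument.

**Lemma 3.1** *Let $C$ be a finite independent set of realizations of $q$, and let $(D_i)_{i\in I}$ be an independent family of sets of realizations of $q$. After discarding at most $n|C|$ of the $D_i$, the set $C$ is independent from the union of the others.*

*Proof.* We use induction on $|C|$. Write $C=C'\cup\{c\}$, and suppose that $C'$ is independent from the union of the $D_i$ for $i\in I'$. Since $c\downarrow C'$, there is a maximal $J\subseteq I'$ such that $c$ is independent from $B=C'\cup\bigcup_{i\in J}D_i$. The sets $D_i$ with $i\in I'\setminus J$ are independent over $B$. By maximality, each forks with $c$ over $B$. So there are at most $n$ of them. □

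**Proposition 3.2** *Suppose that every consistent formula implying $q$ forks over $\emptyset$. Suppose also that there is a tuple $a$ such that, for every $\ell$, some consistent formula $\varphi(y_1,\dots,y_\ell,a)$ has only independent $\ell$-tuples of realizations of $q$ as solutions. Then $T$ is not small.*

*Proof.* Note that $q$ is nonalgebraic. Let $\varphi(\bar y,a)$ be a formula as in the hypothesis, and let $B$ be a finite set. A *$B$-basis* of $\varphi(\bar y,a)$ is a set $D$ of coordinates of its solutions which is maximal subject to being independent and satisfying $D\downarrow B$. By maximality,

(1) every coordinate of every solution of $\varphi(\bar y,a)$ forks with $BD$.

A $B$-basis is finite. Otherwise some projection $\psi(y,a)$ of $\varphi(\bar y,a)$ to one coordinate would have an infinite independent set of solutions. By Fact 1.9(i) it would have one of size $|T|^+$, and by Fact 1.9(ii) some solution would be independent from $a$. But $\psi(y,a)$ implies $q$, and so it forks.

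For each $s\in2^{<\omega}$ we construct

- a finite independent set $B_s$ of realizations of $q$;
- a formula $\varphi_s(\bar y,a)$ as in the hypothesis, with $\ell=n|B_s|+1$;
- a solution $C_s$ and a $B_s$-basis $D_s$ of this formula.

We take $B_\emptyset=\emptyset$, $B_{s0}=B_s$ and $B_{s1}=B_s\cup C_s$, and we maintain the condition

(2) $D_t\downarrow B_s$ whenever $t0$ is an initial segment of $s$.

Suppose $B_s$ is given. Consider $B_s$ together with the sets $D_t\cup B_s$, for $t0$ an initial segment of $s$. By (2), these are finitely many finite independent sets. Take a formula from the hypothesis with a very large number of variables, and cut one of its solutions into blocks of length $n|B_s|+1$. By Lemma 3.1, if there are enough blocks, one of them is independent from each of our sets.

Let $C_s$ be that block, and obtain $\varphi_s$ by quantifying out the other variables existentially. Let $D_s$ be a $B_s$-basis of $\varphi_s(\bar y,a)$. Then $B_{s1}$ is independent, and (2) holds for both $s0$ and $s1$.

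For $\eta\in2^\omega$, put $B_\eta=\bigcup_mB_{\eta|m}$. Choose realizations $a_0,\dots,a_n$ of $tp(a/B_\eta)$ which are independent over $B_\eta$, and let $r_\eta=tp(a_0\dots a_n)$.

**Claim** Let $s$ be an initial segment of $\eta$. The formula $\exists\bar y\bigwedge_{i\le n}\varphi_s(\bar y,x_i)$ belongs to $r_\eta$ if and only if $s1$ is an initial segment of $\eta$.

If $s1$ is an initial segment of $\eta$, then $C_s\subseteq B_\eta$ is a common solution.

Suppose instead that $s0$ is an initial segment of $\eta$. By extension, choose sets $D^0,\dots,D^n$ such that $tp(a_iD^i/B_\eta)=tp(aD_s/B_\eta)$ and the $a_iD^i$ are independent over $B_\eta$. By (2), each $D^i$ is independent from $B_\eta$. Hence $D^0,\dots,D^n$ are independent over $B_s$.

Assume that the formulas $\varphi_s(\bar y,a_i)$ have a common solution. It is an independent tuple of length $n|B_s|+1$, so by Lemma 3.1 it has a coordinate $c$ with $c\downarrow B_s$. Each $D^i$ is a $B_s$-basis of $\varphi_s(\bar y,a_i)$. So by (1), $c$ forks with each of $D^0,\dots,D^n$ over $B_s$. This contradicts (W), and the Claim follows.

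Applying the Claim at the node where two branches split, we see that the types $r_\eta$ are pairwise distinct. They are complete types over $\emptyset$ in one finite tuple of variables, so $T$ is not small. □

We can now prove Theorem 1.2. A formula over $A$ isolating $q$ would not fork over $A$. So $q$ is nonisolated and $T$ is not $\aleph_0$-categorical. Suppose that $T$ has finitely many countable models. By Fact 1.6 it is small and has a powerful type. Choose $a$ for the set $A$ as in Theorem 1.5(i).

For each $\ell$, the type over $A$ of an $A$-independent $\ell$-tuple of realizations of $q$ is implied by a consistent formula over $Aa$. Hence Proposition 3.2 applies to the theory obtained by naming $A$, and shows that this theory is not small. As $A$ is finite and $T$ is small, this is a contradiction. □

## 4 Proofs of Corollary 1.3 and Theorem 1.4

*Proof of Corollary 1.3.* (i) Let $q\in S(A)$, and suppose that a formula implying $q$ does not fork over $A$. By the Open Map Theorem, the types over $A$ having a nonforking extension which contains this formula form an open set. That set is $\{q\}$, so $q$ is isolated. Thus a nonisolated type of finite weight satisfies the hypotheses of Theorem 1.2.

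(ii) We may assume that $T$ is small, so that the minimal model $M$ is prime. Pillay proved that a prime minimal model has a finite subset $A$ and a formula $\delta(y)$ over $A$ such that $\delta(M)$ is infinite and contained in $acl(A)$ ([13]; see [16, §3.2]).

By smallness we may shrink $\delta$ so that it lies in exactly one nonalgebraic type $q\in S(A)$. This type is omitted in $M$, hence nonisolated. By the argument for (i) and by Section 3, it suffices to show that $q$ has self-weight at most 1. For this computation we name $A$.

Call a formula implying $\delta(y)$ *thin* if it belongs to no nonforking extension of $q$. We use three observations.

- A realization of $q$ forks with a set exactly when it satisfies a thin formula over that set.
- For each $\psi(y,z)$ implying $\delta(y)$, the set of $b$ for which $\psi(y,b)$ is thin is $\emptyset$-definable. Indeed, the global nonforking extensions of $q$ have finitely many $\psi$-types, which are definable and are permuted by automorphisms.
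- If $b$ is algebraic, then $\psi(y,b)$ is thin exactly when it is finite. Indeed, every nonalgebraic solution realizes $q$ and is independent from $b$.

For a set $X$ of realizations of $q$, let $cl(X)$ be the set of realizations of $q$ which fork with $X$. We show that $cl$ is transitive.

Let $b$ be a finite tuple of realizations of $q$, let $c_1,\dots,c_m\in cl(b)$, and let $c\in cl(b\bar c)$. Take thin formulas $\psi_i(y,b)$ satisfied by $c_i$, and a thin formula $\chi(y,\bar c,b)$ satisfied by $c$. Let $\theta(y,z)$ say that there are $y_1,\dots,y_m$ such that each $\psi_i(\cdot,z)$ is thin and holds of $y_i$, and $\chi(\cdot,\bar y,z)$ is thin and holds of $y$.

If $b'$ is a tuple from $\delta(M)$, then $\theta(y,b')$ is finite by two applications of the third observation, and so it is thin. Since $M$ is a model and thinness is definable, $\theta(y,b)$ is thin too. As $\theta(c,b)$ holds, $c\in cl(b)$.

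Now suppose that (W) fails for $n=1$, witnessed by $c$ and by sets $B,D_0,D_1$ of realizations of $q$. Take a minimal finite $E\subseteq D_0$ with $c\in cl(BE)$. It is nonempty, so write $E=E'\cup\{d\}$ with $d\notin E'$. By minimality and transitivity, neither $c$ nor $d$ lies in $cl(BE')$. By symmetry of forking, $d\in cl(BE'c)$. Since $c\in cl(BD_1)$, it follows that $d\in cl(BE'D_1)$. But $d\downarrow BE'$ and $D_0\downarrow_BD_1$ give $d\downarrow BE'D_1$, a contradiction. □

The last proof counts types of indiscernible sequences. Baldwin, Freitag and Mutchnik [1] use such a count for $\aleph_0$-categorical simple theories of finite arity. The passage from infinite weight to many local ranks is related to the dense forking chains of [4].

*Proof of Theorem 1.4.* Suppose that $T$ is simple and has finitely many, but more than one, countable models. Let $p$ be as in Fact 1.6, and let $(c_i)_{i<\omega}$ be an independent sequence of realizations of $p$. By Corollary 2.3 and Lemma 2.4, some $a\models p$ forks with every $c_i$. (Such a configuration also comes from the proof in [7].)

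For $S\subseteq\omega$, put $c_S=\{c_i:i\in S\}$, and let $\rho(S)$ be the family of all local ranks $D(a/c_S,\varphi,k)$. We claim that $\rho$ takes uncountably many values.

By Fact 1.9(iii), each condition $D(a/c_S,\varphi,k)\le j$ is open in $S\in2^\omega$, so the fibres of $\rho$ are Borel. If there were only countably many fibres, one would be comeagre in a basic open set. Choose a coordinate $m$ on which that open set places no condition. Changing the $m$-th coordinate is a homeomorphism of the open set. Hence there is $S$ with $m\notin S$ and $\rho(S)=\rho(S\cup\{m\})$. Then $a\downarrow_{c_S}c_m$. Since $c_m\downarrow c_S$, we get $a\downarrow c_m$, a contradiction.

For each $S$, take a Morley sequence $(a_i)_{i\le\omega}$ in $tp(a/c_S)$, indiscernible over $c_S$. The type $tp(a_\omega/a_{<\omega}c_S)$ does not fork over $c_S$. It is finitely satisfiable in $a_{<\omega}$, so it does not fork over $a_{<\omega}$ either. Therefore $\rho(S)$ is the family of local ranks of $tp(a_\omega/a_{<\omega})$, and is determined by the type of the sequence over $\emptyset$.

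So there are uncountably many types over $\emptyset$ of indiscernible sequences of realizations of $p$. If $T$ had arity $n$, each of them would be determined by the type of its first $n$ terms, and by smallness there would be only countably many. Hence $T$ does not have finite arity. □
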